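\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMb}{\overline{\mathcal{M}}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\gl}{\mathfrak{gl}_1}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{The spectra $Tmf_0(n)$ and their invertible modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

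\begin{abstract}
We determine the Picard groups of topological modular forms with arbitrary level structure in terms of line bundles on modular curves, with closed formulas for $TMF_0(n)$ and $Tmf_0(n)$. The main step is to classify the invertible modules over Morava $E$-theory of height two with its actions of $Q_8$ and $G_{24}$. This completes the computation of the Picard sheaf of $TMF$. We also answer a question of Hill and Meier and decide which $Tmf_0(n)$ are Anderson self-dual.
\end{abstract}

\maketitle

\section{Introduction}

Every subgroup $\Gamma\subset GL_2(\Z/n)$ defines a moduli stack $\MM(\Gamma)$ of elliptic curves with level structure over $\Z[\frac1n]$. Its compactification $\MMb(\Gamma)$ is the normalization of $\MMb_{ell}[\frac1n]$ in $\MM(\Gamma)$. By work of Goerss--Hopkins--Miller and Hill--Lawson \cite{HL}, these stacks carry sheaves $\OO^{top}$ of $E_\infty$-ring spectra, with global sections $TMF(\Gamma)$ and $Tmf(\Gamma)$. The upper triangular matrices give $TMF_0(n)$ and $Tmf_0(n)$. This article is about the invertible modules over these rings.

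Mathew and Stojanoska \cite{MS} proved $\Pic(TMF)\cong\Z/576$, a result going back to Hopkins, and $\Pic(Tmf)\cong\Z\oplus\Z/24$. Hill and Meier \cite{HM} treated level three: they found $\Pic(TMF_0(3))\cong\Z/48$ and $\Pic(Tmf_0(3))\cong\Z\oplus\Z/8$, and showed that representation spheres account for all invertible modules. For finite groups acting on Morava $E$-theory, there are computations at height $p-1$ \cite{HMS}, for $C_2$ \cite{HLS} and for $C_4$ at height two \cite{BBHS}; for $L_{K(2)}TMF$ itself see \cite[Remark 12.15]{BBGHPS}. Antieau, Meier and Stojanoska \cite{AMS} studied the Picard \emph{sheaf} of $TMF$ on the $j$-line. They determined it up to some long differentials at the supersingular point in characteristic $2$. As they explain, the missing information amounts to the groups $\Pic(TMF_{(2)}[\zeta_{2^r-1}])$ for $r\geq2$.

We treat all levels. Let $X$ be $\MM(\Gamma)$ or $\MMb(\Gamma)$, let $R=\OO^{top}(X)$, and let $q\colon X\to Y$ be the coarse moduli space. Following \cite{AMS}, we consider the \'etale sheaf $\PP$ on $Y$ associated with $U\mapsto\Pic(\OO^{top}(X\times_YU))$. If $x$ is a geometric point with automorphism group $G$, representation spheres define a homomorphism $RO(G)\to\PP_x$.

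\begin{thm*}
The map $RO(G)\to\PP_x$ is always surjective. If $p$ is the characteristic of $x$, the stalk is
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
x&G&\PP_x\\ \hline
|G|\text{ invertible at }x&\text{cyclic}&\Z/(2|G|)\\
p=2,\text{ ordinary or a cusp}&C_2&\Z/8\\
p=3,\text{ supersingular}&C_3,\ C_6,\ C_3\rtimes C_4&\Z/(6|G|)\\
p=2,\text{ supersingular}&C_2,\ C_6&\Z/(8|G|)\\
p=2,\text{ supersingular}&C_4&\Z/32\oplus\Z/2\\
p=2,\text{ supersingular}&Q_8&\Z/64\oplus\Z/4\oplus\Z/4\\
p=2,\text{ supersingular}&G_{24}=SL_2(\F_3)&\Z/192
\end{array}
\end{equation}
In each case the suspension generates the first summand.
\end{thm*}

The new cases are the last two. The point is that the residue field is $\overline{\F}_2$. The known differentials in the Picard spectral sequence then leave several copies of $\overline{\F}_2$, and we have to cut these down to finite groups.

Write $\Pic^{\alg}(X)$ for the group of invertible $\pi_*\OO^{top}$-modules, an extension of $\Z/2$ by $\Pic(X)$. Let $\PP^{\alg}$ be the corresponding sheaf on $Y$.

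\begin{thm*}
For every $\Gamma$ there is a short exact sequence
\[0\to\Pic(Y)\to\Pic(R)\to H^0(Y;\PP)\to0.\]
The extension is determined by an isomorphism
\[\Pic(R)\cong\Pic^{\alg}(X)\times_{H^0(Y;\PP^{\alg})}H^0(Y;\PP).\]
\end{thm*}

The finite group $H^0(Y;\PP)$ can be read off from \eqref{eq:table}, so what is left is classical algebraic geometry. For $\Gamma_0(n)$ with $n\geq2$ the result is as follows. Let $\nu_2$ and $\nu_3$ be the usual numbers of elliptic points of $X_0(n)$ and put $e_i=\lceil\nu_i/2\rceil$. For odd $n$, let $s$ be the number of supersingular closed points of $X_0(n)_{\F_2}$. Define
\begin{equation}\label{eq:Lambda}
\Lambda_n=\left\{\begin{array}{ll}
\Z/4&n\text{ even},\ e_2=0\\
\Z/8\oplus(\Z/2)^{e_2-1}&n\text{ even},\ e_2>0\\
\Z/16\oplus(\Z/2)^{s-1}&n\text{ odd},\ e_2=0\\
\Z/32\oplus(\Z/4)^{e_2-1}\oplus(\Z/2)^{s}&n\text{ odd},\ e_2>0
\end{array}\right\}\oplus
\left\{\begin{array}{ll}(\Z/3)^{e_3}&3\mid n\\(\Z/9)^{e_3}&3\nmid n\end{array}\right\}.
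\end{equation}

\begin{thm*}
For all $n\geq2$ there are short exact sequences
\begin{gather*}
0\to\Pic(Y_0(n))\to\Pic(TMF_0(n))\to\Lambda_n\to0,\\
0\to\Z\oplus J_0(n)(\Q)\to\Pic(Tmf_0(n))\to\Lambda_n\to0,
\end{gather*}
where $J_0(n)$ is the Jacobian of $X_0(n)$.
\end{thm*}

For example, we obtain:
\[
\begin{array}{c|cccc}
n&3&5&7&13\\ \hline
\Pic(TMF_0(n))&\Z/48&\Z/32\oplus\Z/2&\Z/144&\Z/288\oplus(\Z/2)^2\\
\Pic(Tmf_0(n))&\Z\oplus\Z/8&\Z\oplus\Z/8\oplus\Z/2&\Z\oplus\Z/48&\Z\oplus\Z/24\oplus(\Z/2)^2
\end{array}
\]
The first column is the result of Hill and Meier. As further applications, we compute $\Pic(TMF_{(2)}[\zeta_m])$ for all odd $m$ and give a negative answer to \cite[Question 6.11]{HM}. We also locate the Anderson dual of $Tmf_0(n)$ in the Picard group. It is a suspension of $Tmf_0(n)$ exactly for $n=1,2,4,6,8,9,14,20,24,32,36$.

The article is organized as follows. Section \ref{sec:local} sets up the local problem. Section \ref{sec:Q8} solves it for $G_{24}$ and $Q_8$; it takes the homotopy groups of $tmf$ and the $C_4$-calculation of \cite{BBHS} as input. Section \ref{sec:Pic} proves the three theorems above, and Section \ref{sec:Anderson} is about Anderson duality.

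\subsection*{Conventions}
Quotients by groups are stack quotients and cohomology is \'etale cohomology. For an $E_\infty$-ring $A$ with $G$-action, $\Pic_G(A)$ is the Picard group of $A$-modules with compatible Borel $G$-action. We write $S^V$ for the class of $S^V\wedge A$ and $\Sigma^m$ for that of $S^m\wedge A$. A class in $E_2^{s,t}$ has stem $t-s$ and filtration $s$. In characteristic $p$ we put $k=\overline{\F}_p$ and $W=W(k)$.

\section{Local rings and equivariant modules}\label{sec:local}
We first express the stalks of $\PP$ as equivariant Picard groups. Then we filter these groups and show that it is harmless to complete.

\subsection{Basics}
The stack $X$ is irreducible and smooth over $\Z[\frac1n]$, and $Y$ is a smooth curve over $\Z[\frac1n]$ \cite[IV.3, VI.6]{DR}. For $U\to Y$ \'etale with $U$ affine, put $X_U=X\times_YU$. We use three results from \cite[Sections 4, 5 and 7]{MM}.
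\begin{itemize}
\item On $X$ and on $X_U$, quasi-coherent $\OO^{top}$-modules are equivalent to modules over the global sections.
\item Their descent spectral sequences have a uniform horizontal vanishing line on a finite page.
\item If $X_U=\widetilde U/G$ with $\widetilde U$ affine, then $\OO^{top}(X_U)\to\OO^{top}(\widetilde U)$ is a faithful $G$-Galois extension.
\end{itemize}

Let $x$ be a geometric point with automorphism group $G$. Small neighborhoods $U$ of $x$ have the form just described. Let $A$ be the colimit of the rings $\OO^{top}(\widetilde U)$. Then $A_0=\pi_0A$ is regular and strictly henselian, and $A_0^G$ is the strict henselization of $Y$. Picard groups of $E_\infty$-rings commute with filtered colimits \cite[Section 2.4]{MS}, so Galois descent gives
\[\PP_x\cong\Pic_G(A).\]
Let $Z\subset\{\pm1\}$ be the kernel of the action of $G$ on $A_0$.

We call $x$ \emph{tame} if $|G|$ is invertible at $x$. Then $G$ is cyclic and acts faithfully on the fiber of $\omega=\pi_2\OO^{top}$. The other points are of three kinds:
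\begin{enumerate}
\item[(a)] $p=2$, the point is ordinary or a cusp, and $G=Z=C_2$;
\item[(b)] $p=2$, the point is supersingular, and $Z=C_2\subset G\subset G_{24}$;
\item[(c)] $p=3$, the point is supersingular, and $C_3\subset G\subset C_3\rtimes C_4$.
\end{enumerate}
For the cusps in (a), note that $\Gamma$ contains $-T$ for some unipotent $T$. As $n$ is odd, it contains $(-T)^n=-1$. In cases (b) and (c), the completion of $A$ is the Morava $E$-theory $\E$ of height two over $k$, with $\E_0=W[[u]]$.

\begin{lemma}\label{lem:cycles}
In the homotopy fixed point spectral sequence of $A$, the ring $A_0^G$ consists of permanent cycles. The same holds for $\E$. In case (a), the $E_4$-term vanishes in filtration at least $3$, and $E_3^{3,2}\cong A_0/2$ has a generator $b$ with $d_3b=b^2$.
\end{lemma}
\begin{proof}
At tame points there is no higher cohomology.

In case (a), the Hasse invariant is a unit, so $E_2=A_0[v^{\pm2},\eta]/2\eta$ with $|v|=2$. The derivation $d_3\colon A_0\to E_3^{3,2}\cong A_0/2$ kills $j$, which lifts to $\pi_0TMF$. It vanishes because $A_0/2$ is a domain whose fraction field is separable algebraic over $\F_2(j)$. Since $\eta^4$ must be hit, $d_3(v^2)=bv^2$ for a generator $b$. The statement on $E_4$ follows, and $d_3d_3=0$ gives $d_3b=b^2$.

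In cases (b) and (c), we can choose the parameter $u\in A_0$ to be a permanent cycle for $Z$. This is clear for $p=3$. For $p=2$, the ring $A$ with its $C_2$-action is a strict henselization of $TMF_1(3)$. The classes $\bar a_1$ and $\bar a_3$ are $RO(C_2)$-graded permanent cycles \cite[Section 4.2]{HM}. So is a cube root of the unit $\bar a_3$, and we take $u=\bar a_1\bar a_3^{-1/3}$.

The multiplicative transfer shows that $y=\prod_{g\in G/Z}gu$ is a permanent cycle for $G$. As $W[[u]]$ is free of rank $|G/Z|$ over the normal ring $W[[y]]$, we have $W[[u]]^G=W[[y]]$. Suppose that $A_0^G$ survives to $E_r$. Then $d_r$ is a derivation of $A_0^G$ into a finitely generated module. It kills $y$ and the roots of unity of order prime to $p$. These generate a dense subring, so $d_r$ vanishes by Krull's intersection theorem. The same argument applies to $\E$.
\end{proof}

\subsection{The descent filtration}
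This subsection applies to both $A$ and $\E$. An invertible $A$-module is a shift of $A$ by \cite{BR} and \cite[Theorem 2.4.6]{MS}. Thus $\pi_*$ maps $\Pic_G(A)$ to the group $\Pic^{\alg}_G(A)$ of invertible $\pi_*A$-modules with compatible $G$-action. This group is an extension of $\Z/2$ by $H^1(G;A_0^\times)$.

If $L$ is in the kernel, $\pi_0L$ has an invariant generator $\iota$. For $r\geq3$, let $F^r=F^r\Pic_G(A)$ consist of those $L$ for which $\iota$ survives to $E_r$. By Lemma \ref{lem:cycles}, this does not depend on $\iota$. This filtration is standard; compare \cite[Section 3]{BBGHPS}. Equivalently, $F^r$ is the image of $\pi_0(\Sigma\tau_{\geq r-1}\gl A)^{hG}$. As invariant units lift to $\pi_0A^{hG}$, we have
\begin{equation}\label{eq:F3}
F^3=\pi_0(\Sigma\tau_{\geq2}\gl A)^{hG}.
\end{equation}
The vanishing line gives $F^r=0$ for large $r$.

For $L\in F^r$, the $E_r$-term of $L$ is free on $\iota$ over that of $A$. Write $d_r\iota=\chi(L)\iota$. The Leibniz rule and $d_rd_r=0$ show that $\chi$ is an injective homomorphism
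\begin{equation}\label{eq:chi}
\chi\colon F^r/F^{r+1}\longrightarrow E_r^{r,r-1}\qquad\text{with}\qquad d_r\chi(L)=\pm\chi(L)^2.
\end{equation}
The last equation is a form of \cite[Theorem 6.1.1]{MS}.

\begin{lemma}\label{lem:alg}
Let $x$ be of type (b) or (c). Each cyclic group of order $4$ or $6$ of automorphisms of the underlying elliptic curve is the inertia group of exactly one prime divisor of $\Spec A_0$. All other prime divisors have inertia group $\{\pm1\}$.

The group $\Pic^{\alg}_G(A)$ is generated by $\Sigma$ and has order $4,6,8,12,24,24$ for $G=C_2,C_3,C_4,C_6,C_3\rtimes C_4,G_{24}$. For $G=Q_8$ it is $\Z/8\oplus(\Z/2)^2$, generated by $\Sigma$ and the $S^{\sigma-\sigma'}$, where $\sigma,\sigma'$ run over the three sign representations.
\end{lemma}
\begin{proof}
Let $g$ be an automorphism of order $3$ or $4$. On the locus where $g$ deforms, the formal group is a formal $\Z_p[g]$-module of height one. Such modules deform uniquely \cite{Gross}, so this locus is $\Spec W[\zeta]$, where $\zeta$ is the eigenvalue of $g$ on the Lie algebra. In characteristic zero, automorphism groups are cyclic of order $2$, $4$ or $6$. The first claims follow.

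The rings $A_0$ and $A_0^G$ are factorial. Hilbert's Theorem 90 therefore gives $H^1(G/Z;A_0^\times)\cong\bigoplus_D\Z/e_D$, where $D$ runs over the prime divisors of $A_0^G$ and $e_D$ is the ramification index. The line bundle $\omega$ restricts to a faithful character of $Z$ and of each inertia group. Hence $H^1(G;A_0^\times)$ has order $|Z|\prod e_D$, and $\omega$ generates it if the $e_D$ are pairwise coprime. This covers every $G$ except $Q_8$.

For $Q_8$ there are three divisors with $e_D=2$, so the order is $16$. The bundle $\omega$ has order $4$. A power of it is trivial on all three inertia groups or on none, while a sign character is trivial on exactly one.
\end{proof}

\begin{lemma}\label{lem:complete}
In cases (b) and (c), the map $\Pic_G(A)\to\Pic_G(\E)$ is injective.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cycles}, the spectral sequence of $L\wedge_A\E$ arises from that of $L$ by base change along the faithfully flat map $A_0^G\to\E_0^G$. By the vanishing line, this also holds for the modules of permanent cycles. If $L\wedge_A\E$ is trivial, some permanent cycle in $H^0(G;\pi_0L)$ must therefore generate $\pi_0L$. It defines an equivariant equivalence $A\to L$.
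\end{proof}

\section{The groups $G_{24}$ and $Q_8$}\label{sec:Q8}
In this section $p=2$, $G=G_{24}$ and $Q=Q_8$. After recalling the additive spectral sequence, we will see that only the filtrations $3$, $5$ and $7$ can contribute to the Picard group. We bound filtration $7$ by a vanishing line argument and deduce filtration $5$ from it. For filtration $3$ we restrict to $C_4$.

\subsection{The homotopy fixed point spectral sequence}\label{sec:input}
The following facts come from the computation of $\pi_*tmf$ \cite{Bauer,BRo,CDvN}. See \cite[Section 2]{BG} and \cite{DKLLW} for their form in Morava $E$-theory. There are classes
\[\eta\,(1,1),\quad\nu\,(3,1),\quad\mu\,(5,1),\quad\epsilon\,(8,2),\quad\kappa\,(14,2),\quad\kb\,(20,4),\quad\Delta\,(24,0)\]
in $H^*(G;\E_*)$, listed with stem and filtration. Inverting $\kb$ gives the Tate spectral sequence. This changes neither the $E_2$-term in positive filtration nor the differentials starting there.

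The localized $E_2$-term is the completed sum, over all monomials $\kb^a\Delta^j$, of $W/8\cdot1$, of $W/4\cdot\nu$, and of copies of $k$ on
\[\eta^{i+1},\ \mu\eta^i\ (i\geq0),\qquad\nu^2,\quad\nu^3=\eta\epsilon,\quad\epsilon,\quad\kappa,\quad\eta\kappa,\quad\nu\kappa.\]
We have $\eta\nu=\nu\epsilon=\nu^4=\eta^2\kappa=0$, $\nu^2\kappa=4\kb$ and $\mu^2\kb=\eta^6\Delta$. The classes $\eta,\nu,\epsilon,\kappa,\kb,\eta\Delta$ and $\Delta^8$ are permanent cycles. The differentials through $d_7$ are generated by
\begin{gather*}
d_3\mu=\eta^4,\qquad d_5\Delta=\pm\nu\kb,\qquad d_7\Delta^4=\eta^3\kb\Delta^3,\\
d_7(4\Delta^j)=\eta^3\kb\Delta^{j-1}\ \ (j\text{ odd}),\qquad d_7(2\Delta^j)=\eta^3\kb\Delta^{j-1}\ \ (j\equiv2\bmod4).
\end{gather*}
For $j\equiv2,3\bmod4$ there are nonzero differentials
\[d_9(\eta\Delta^j)=\kb^2\epsilon\Delta^{j-2},\qquad d_9(\epsilon\Delta^j)=\kb^2\eta\kappa\Delta^{j-2},\qquad d_{11}(\eta\kappa\Delta^j)=\kb^3\eta^2\Delta^{j-2}.\]
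The localized $E_{24}$-term is zero. Finally, there is a homotopy class $\eta_1$ in stem $25$, represented on the localized $E_5$-term by $\eta\Delta$, and in homotopy we have
\begin{equation}\label{eq:relations}
\kb^6=0,\qquad\eta_1^4=\kb^5
\end{equation}
by \cite[Chapter 9]{BRo}.

The spectral sequence for $Q$ arises by adjoining $D=\Delta^{1/3}$. The class $D^8$ is a permanent cycle, and $C_3=G/Q$ acts on $D$ by a faithful character. For a $2$-local $C_3$-module $M$, we write $M=M^{C_3}\oplus M'$. Put $\chi_3=\eta\kappa D^{-2}$.

\begin{lemma}\label{lem:rows}
We have $F^8\Pic_Q(\E)=0$ and
\[F^3\Pic_Q(\E)=F^5\Pic_G(\E)\oplus F',\]
where $F'=(F^3\Pic_Q(\E))'$ embeds via $\chi$ into $k\cdot\chi_3$. Moreover, $F^3\Pic_G(\E)=F^5\Pic_G(\E)$.
\end{lemma}
\begin{proof}
Let $y=\eta^4D^2\kb^{-1}$ and $b=\mu\eta^2D^{-1}$. In stem $-1$ we have
\[H^3(Q;\E_2)=k[[y]]\,b\oplus k\,\chi_3,\qquad H^5(Q;\E_4)=W/4\cdot\nu\kb\Delta^{-1},\qquad H^7(Q;\E_6)=k[[y]]\,\eta^3\kb\Delta^{-1}.\]
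The multiples of $y$ in the last group are $d_3$-boundaries. So $C_3$ acts trivially on $E_5^{5,4}$ and $E_7^{7,6}$. We have $d_3\chi_3=\chi_3^2=0$ and $b^2=y\,d_3b$. For $fb+\lambda\chi_3$, the equation in \eqref{eq:chi} thus reads $f=yf^2$, which forces $f=0$.

In filtrations $8$ to $23$, stem $-1$ of $E_5$ is generated by the following classes, up to powers of $\kb$ and $D^8$:
\[
\begin{array}{c|cccccc}
\text{filtration}&11&13&15&19&21&23\\ \hline
\text{class}&\eta\kappa\Delta^3&\nu&\eta^3&\eta\kappa\Delta^4&\nu\Delta&\eta^3\Delta
\end{array}
\]
The first supports a $d_{11}$ and has square zero, so it is excluded by \eqref{eq:chi}. The other groups have vanished by $E_{10}$. For $r\geq24$, we have $E_r^{r,r-1}=0$. Hence $F^8=0$.

Finally, \eqref{eq:F3} shows $F^3\Pic_G(\E)=(F^3\Pic_Q(\E))^{C_3}$, since $\tau_{\geq2}\gl\E$ is $2$-local. The line $k\chi_3$ has no nonzero invariants, and the claims follow.
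\end{proof}

\subsection{Modules of filtration seven}
The use of a vanishing line to force differentials in the next proof is in the spirit of \cite{DKLLW}.

\begin{prop}\label{prop:seven}
The group $F^7\Pic_G(\E)$ has order $2$.
\end{prop}
\begin{proof}
Let $L\in F^7$ with $\chi(L)=\lambda\eta^3\kb\Delta^{-1}$. The module $\Sigma^{96}\E$ realizes $\lambda=1$. We assume $\lambda\notin\F_2$ and derive a contradiction. We invert $\kb$ throughout, and omit $\iota$ and powers of $\kb$ from the names of classes.

\emph{Step 1: Filtered homotopy groups.} Let $\pi_{m,s}$ be the bigraded group $\pi_m(\tau_{\geq m+s}L)^{hG}$, localized at a lift of $\kb$ to filtration $4$. Let $\theta\colon\pi_{m,s}\to\pi_{m,s-1}$ be the natural map. The reduction $z\mapsto\bar z$ to $E_2$ has the multiples of $\theta$ as kernel and the permanent cycles as image. The exact couple shows two things. If $\bar z$ is nonzero on $E_r$, then $\theta^{r-2}z\neq0$. A $d_r$-boundary has a lift killed by $\theta^{r-1}$. The latter implies:
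\begin{equation}\label{eq:depth}
\text{if }0\neq z=\theta^dz'\text{ with }d\text{ maximal, then }\bar z'\text{ is nonzero on }E_{d+2}.
\end{equation}

The unlocalized groups $\pi_m(\tau_{\geq m+s}\E)^{hG}$ act on $\pi_{*,*}$. For $m$ even and $s\leq2$, they inject into $\pi_m\E^{hG}$. Thus \eqref{eq:relations} gives $\theta^{22}\kb^6=0$ and
\begin{equation}\label{eq:filtered}
\theta^5\eta_1^4=\theta^{21}\kb^5,
\end{equation}
with $\eta_1$ in filtration $1$. In particular $\theta^{22}=0$ on $\pi_{*,*}$, and the localized spectral sequence of $L$ has $E_{24}=0$.

\emph{Step 2: The $E_8$-term.} We have $d_7(\Delta^{4i})=(i+\lambda)\eta^3\Delta^{4i-1}\neq0$ for all $i$. The other differentials through $d_7$ agree with those for $\E$. Give a class of stem $m$ and filtration $s$ the weight $w=m-5s$, so that $\kb$ has weight zero. Then $E_8$ consists of copies of $k$ on the following classes:
\[
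\begin{array}{c|cccccccc}
&2\Delta^j&\eta\Delta^j&2\nu\Delta^j&\eta^2\Delta^j&\epsilon\Delta^j&\kappa\Delta^j&\eta\kappa\Delta^j&\eta\epsilon\Delta^j\\ \hline
j&0\bmod4&\text{all}&3\bmod4&\text{all}&\text{all}&\text{even}&\text{all}&\text{odd}\\
s\bmod4&0&1&1&2&2&2&3&3\\
w-24j&0&-4&-2&-8&-2&4&0&-6
\end{array}
\]
A $d_r$ changes $(s,w)$ by $(r,-1-5r)$. Checking $r=9,11,\dots,23$ against the table leaves only these possibilities:
\begin{align*}
d_9&\colon\ \eta\Delta^j\to\epsilon\Delta^{j-2},\quad\epsilon\Delta^j\to\eta\kappa\Delta^{j-2},\quad\eta^2\Delta^j\to\eta\epsilon\Delta^{j-2},\\
d_{11}&\colon\ \kappa\Delta^j\to\eta\Delta^{j-2},\quad\eta\kappa\Delta^j\to\eta^2\Delta^{j-2},\\
d_{13}&\colon\ 2\nu\Delta^j\to\kappa\Delta^{j-3},\quad\eta\epsilon\Delta^j\to2\Delta^{j-3},\\
d_{19}&\colon\ 2\Delta^j\to\eta\kappa\Delta^{j-4},\quad\epsilon\Delta^j\to2\nu\Delta^{j-4},\\
d_{23}&\colon\ \eta\Delta^j\to2\Delta^{j-5},\quad\eta^2\Delta^j\to\eta\Delta^{j-5},\quad\eta\kappa\Delta^j\to\kappa\Delta^{j-5},\quad\eta\epsilon\Delta^j\to\epsilon\Delta^{j-5}.
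\end{align*}
(A $d_{21}$ from $\kappa\Delta^j$ to $\eta\epsilon\Delta^{j-4}$ is excluded by the parity of $j$.)

\emph{Step 3: There is a $d_{23}$.} Write $d_9(\eta\Delta^j)=c_j\epsilon\Delta^{j-2}$. For odd $j$, compute $d_9(\eta^2\Delta^j)$ in three ways, by splitting off one of the classes $\eta$, $\eta\Delta$, $\eta\Delta^2$ from the spectral sequence of $\E$. This gives
\[c_j=c_{j-1}=1+c_{j-2}\qquad(j\text{ odd}).\]

Suppose that $c_j\neq0$ for all odd $j$, hence for all $j$. Then no class $\eta\Delta^j$ reaches $E_{11}$. For even $j$, the class $\kappa\Delta^j$ is therefore a $d_{11}$-cycle, and so is $\eta\kappa\Delta^j$. Now $\eta^2\Delta^{j-2}$ can neither be hit nor support a differential. This contradicts $E_{24}=0$.

So we can fix an odd $j$ with $c_j=0$; then also $c_{j+4}=0$. By the list, $\eta\Delta^j$ is the source or the target of a $d_{23}$. Hence $2\Delta^{j-5}$ or $\eta\Delta^j$ is the target of a nonzero $d_{23}$.

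\emph{Step 4: Neither is possible.} Let $z\in\pi_{*,*}$ lift the target of a nonzero $d_{23}$, of filtration $s$ and weight $w$. Then $\theta^{21}z\neq0$. By \eqref{eq:filtered}, we have $\theta^5\eta_1^iz\neq0$ for $i\leq4$. Write $\theta^5\eta_1^iz=\theta^{5+d}z'$ with $d$ maximal. Then $d$ is even and at most $16$. It is positive if $(\eta\Delta)^i\bar z$ vanishes on $E_7$. By \eqref{eq:depth}, $\bar z'$ is a permanent cycle that is nonzero on $E_{d+7}$. It has filtration $s+i+d$ and weight $w+20i-5d$.

First let $\bar z$ be of the form $2\Delta^l$ and take $i=1$. Then $d\geq2$, and the table only allows $d=10$ with $\bar z'$ of the form $\eta\epsilon\Delta^{l-1}$. This class is a permanent cycle, nonzero on $E_{17}$, and no later differential can hit it. This is a contradiction. So no class $2\Delta^l$ is the target of a nonzero $d_{23}$.

Now let $\bar z=\eta\Delta^j$ and take $i=3$. As $\eta^4=0$ on $E_7$, again $d\geq2$. The table allows two values. If $d=16$, then $\bar z'$ is a multiple of $2\Delta^{j-1}$ and must be the target of a $d_{23}$, which we have just excluded. If $d=2$, then $\epsilon\Delta^{j+2}$ is a permanent cycle. It is not hit by a $d_9$, as $c_{j+4}=0$. It is not hit by a $d_{23}$, as $j+7$ is even. This again contradicts $E_{24}=0$.
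\end{proof}

\subsection{The case of $G_{24}$}
We will use the natural equivalence $\tau_{[m,2m-1]}\gl B\simeq\tau_{[m,2m-1]}B$ for $E_\infty$-rings $B$ and $m\geq2$ \cite[Section 5.2]{MS}.

\begin{thm}\label{thm:G24}
The group $\Pic_{G_{24}}(\E)$ is cyclic of order $192$, generated by $\Sigma$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:alg}, it suffices to show that $F^3$ is cyclic of order $8$ on $\Sigma^{24}$. This element has order $8$, because $\Delta^8$ is a permanent cycle and $\Delta^4$ is not.

We have $H^2(G;\E_2)=0$. By \eqref{eq:F3} and Lemma \ref{lem:rows}, $F^3$ therefore equals $\pi_0(\Sigma\tau_{\geq4}\gl\E)^{hG}$ and embeds into
\[M=\pi_0(\Sigma\tau_{[4,6]}\gl\E)^{hG}\cong\pi_{-1}(\tau_{[4,6]}\E)^{hG}.\]
The $W$-module $M$ is an extension of $W/4$ in filtration $5$ by $k$ in filtration $7$. As it has an element of order $8$, it is $W/8$, and its $2$-torsion is the part of filtration $7$. So the $2$-torsion of $F^3$ is $F^7$, which has order $2$ by Proposition \ref{prop:seven}. Hence $F^3$ is a cyclic subgroup of $W/8$.
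\end{proof}

\subsection{The case of $Q_8$}
Fix a cyclic subgroup $C\subset Q$ of order $4$. By \cite[Theorem 1.1]{BBHS},
\begin{equation}\label{eq:C4}
\Pic_C(\E)=\Z/32\{\Sigma\}\oplus\Z/2\{S^{7+\sigma}\}.
\end{equation}
In particular $S^{2-2\sigma}=\Sigma^{16}$. The invariant unit of degree $16$ supports a $d_7$ in the spectral sequence for $C$ \cite[Section 5]{BBHS}, so $\Sigma^{16}\notin F^8\Pic_C(\E)$.

Let $\sigma,\sigma'$ be sign representations of $Q$, of which only $\sigma$ is trivial on $C$. Then $L_0=S^{2\sigma-2\sigma'}$ lies in $F^3$, and its three $C_3$-conjugates sum to zero. So $L_0\in F'$, and $L_0$ restricts to $\Sigma^{16}$ on $C$.

\begin{prop}\label{prop:three}
The group $F'$ has order $4$.
\end{prop}
\begin{proof}
The idea is that restriction to $C$ is given by a polynomial of degree at most $3$ in the coefficient of $\chi_3$. To make this precise, consider
\[B=\bigoplus_{m\geq0}(\tau_{\geq2m}\E)\,t^m.\]
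The Whitehead tower is multiplicative, so $B$ is an $E_\infty$-ring with $G$-action, and it maps to $\E\wedge\Sigma^\infty_+\mathbb N$. The group $\pi_{2i}B$ consists of the polynomials in $t$ of degree at most $i$ with coefficients in $\E_{2i}$.

For each $\lambda\in k$ there is an equivariant $E_\infty$-map $\ev_\lambda\colon B\to\E$ sending $t$ to the Teichm\"uller lift $[\lambda]$. For $\lambda=0$ this is the projection to $m=0$. For $\lambda$ of odd order $N$, it comes from a map $\Sigma^\infty_+(\Z/N)[\frac1N]\to\E^{hG}$, which exists because the source is \'etale over $S[\frac1N]$.

For $K\subset G$ put $T_K(B)=\pi_0(\Sigma\tau_{[2,6]}\gl B)^{hK}$, and define $T_K(\E)$ in the same way. By \eqref{eq:F3}, $F^3\Pic_K(\E)$ maps to $T_K(\E)$, with kernel contained in $F^8$.

There are two obstructions to lifting $t\chi_3\in H^3(Q;\pi_2B)$ to $T_Q(B)$. The first is $t\,d_3\chi_3+t^2\chi_3^2=0$, by \cite[Theorem 6.1.1]{MS}. The second lies in $H^8(Q;\pi_6B)$, which vanishes by Section \ref{sec:input}. So there is a lift $\xi$, and we may project it to $T_Q(B)'$.

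The group $T_Q(\E)'$ injects into $H^3(Q;\E_2)$. Indeed, $C_3$ acts trivially on $H^5(Q;\E_4)$ and on $H^7(Q;\E_6)/d_3H^4(Q;\E_4)$, and this $d_3$ is the additive one by the equivalence for $\tau_{[4,7]}$. Hence an element $L\in F'$ with $\chi(L)=\lambda\chi_3$ has image $\ev_\lambda\xi$ in $T_Q(\E)$.

We claim that if $\res_C\ev_\lambda\xi=0$ for four values of $\lambda$, then it vanishes for all $\lambda$. We have $H^2(C;\E_2)=0$, since $C$ is cyclic and $\E_2^C=0$. So the three filtration quotients of $T_C(\E)$ embed into the $W$-modules
\[H^3(C;\E_2),\qquad H^5(C;\E_4),\qquad H^7(C;\E_6)/d_3H^4(C;\E_4).\]
The leading term of $\res_C\xi\in T_C(B)$ is a polynomial in $t$ of degree at most $1$, $2$ or $3$, respectively. A Vandermonde matrix of distinct Teichm\"uller lifts is invertible over $W$. Applying this twice shows that $\res_C\xi$ has filtration $7$. Applying it once more shows that the coefficients of its representing polynomial vanish in the third module. This proves the claim.

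The image of $L_0$ in $T_C(\E)$ is nonzero. By the claim, the kernel of $F'\to\Pic_C(\E)$ has fewer than four elements, hence at most two. As $F'$ is killed by $2$, its image has at most four elements by \eqref{eq:C4}. So $|F'|\leq8$. But the action of $C_3$ makes $F'$ a nonzero vector space over $\F_4$.
\end{proof}

\begin{thm}\label{thm:Q8}
We have $\Pic_{Q_8}(\E)\cong\Z/64\oplus(\Z/4)^2$. The first summand is generated by $\Sigma$ and the second by the $S^{\sigma-\sigma'}$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:alg}, the map to $\Pic_Q^{\alg}(\E)$ is onto. Its kernel is $\Z/8\oplus F'$ by Lemma \ref{lem:rows} and Theorem \ref{thm:G24}. The $C_3$-invariant summand thus has order $64$, which is the order of $\Sigma$. The other summand is a $\Z[\zeta_3]$-module of order $16$ by Proposition \ref{prop:three}. It contains $S^{\sigma-\sigma'}$, whose double $L_0$ is nonzero. So it is $\Z[\zeta_3]/4$ on this generator.
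\end{proof}

\section{The Picard groups}\label{sec:Pic}
We now collect the stalks of $\PP$, pass to global sections, and work out the examples from the introduction.

\subsection{The stalks}
\begin{thm}\label{thm:stalks}
The map $RO(G)\to\PP_x$ is surjective and $\PP_x$ is given by \eqref{eq:table}.
\end{thm}
\begin{proof}
At a tame point, $F^3=0$ and $H^1(G;A_0^\times)$ is the character group of $G$, generated by $\omega$.

In case (a), the algebraic Picard group is $\Z/4$. By Lemma \ref{lem:cycles}, $F^4=0$, and the equation \eqref{eq:chi} for $fb$ reads $f=f^2$. So $F^3$ has order $2$ and is generated by $\Sigma^4$.

In the remaining cases it suffices, by Lemma \ref{lem:complete}, to treat $\E$, because representation spheres are defined over $A$. In case (b), the groups $C_2$, $C_4$ and $C_6$ are covered by \cite[Theorem 1.1, Corollary 1.2]{BBHS}. The other two are Theorems \ref{thm:G24} and \ref{thm:Q8}.

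Case (c) is treated in \cite{HMS} over $\F_9$; we give an argument over $k$. First let $G=C_3$. By Hopkins and Miller (see \cite{HMS}), the $E_2$-term modulo transfers is $k[\beta,\delta^{\pm1}]\otimes\Lambda(\alpha)$. Here $|\delta|=6$, and $\alpha,\beta$ detect $\alpha_1,\beta_1$. We have $d_5\delta=c\alpha\beta^2\delta^{-3}$ with $c\neq0$, and $E_{10}$ vanishes in filtration at least $10$. Stem $-1$ is concentrated in filtrations $5,11,17,\dots$, so $F^3$ embeds into $E_5^{5,4}=k\cdot\alpha\beta^2\delta^{-4}$.

Suppose $\chi(L)=\lambda c\alpha\beta^2\delta^{-4}$ with $\lambda\notin\F_3$. Then every $\beta^a\delta^m\iota$ supports a $d_5$. Only the transfers and the classes $\alpha\delta^m\iota$ and $\alpha\beta\delta^m\iota$ remain. In particular, the even homotopy groups of $L^{hC_3}$ consist of transfers from the trivial group and are killed by $\alpha_1$. If $z$ is detected by $\alpha\iota$, then $\alpha_1z=0$ and $\beta_1z\neq0$. This contradicts
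\[\beta_1z\in\langle\alpha_1,\alpha_1,\alpha_1\rangle z=\pm\alpha_1\langle\alpha_1,\alpha_1,z\rangle=0.\]
So $|F^3|\leq3$. For the two larger groups, $F^3$ is the subgroup of invariants by \eqref{eq:F3}. In all three cases it contains the nontrivial element $\Sigma^{24}$, and Lemma \ref{lem:alg} finishes the proof.
\end{proof}

The sheaf $\PP$ is locally generated by finitely many sections, hence constructible. A global section is therefore a family of Galois invariant elements of the stalks that is compatible with generization. Theorem \ref{thm:stalks} determines both structures. Galois groups fix $\Sigma$ and permute the sign representations, and generization restricts representations. Explicitly, $S^\sigma$ generizes to $\Sigma$, except at a point of characteristic zero with group $C_4$ on which $\sigma$ is nontrivial. There it generizes to $\Sigma^5$.

\subsection{From the stalks to the Picard group}
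\begin{thm}\label{thm:global}
The sequence $0\to\Pic(Y)\to\Pic(R)\to H^0(Y;\PP)\to0$ is exact, and $\pi_*$ induces an isomorphism
\[\Pic(R)\cong\Pic^{\alg}(X)\times_{H^0(Y;\PP^{\alg})}H^0(Y;\PP).\]
\end{thm}
\begin{proof}
Let $\mathcal A=q_*\OO^{top}$. By Lemma \ref{lem:cycles} and induction on the page, the descent spectral sequences of the $X_U$ form a spectral sequence of coherent $\OO_Y$-modules in which $\OO_Y$ consists of permanent cycles. The vanishing line has two consequences. First, each presheaf $U\mapsto\pi_i\mathcal A(U)$ is a sheaf on affines, with a finite filtration by coherent sheaves. Second, $\pi_0\mathcal A\to\OO_Y$ is surjective with nilpotent kernel. By Lemma \ref{lem:cycles} again, this kernel is supported at the finitely many points of types (b) and (c).

The sheaf of Picard spectra of $\mathcal A$ has homotopy sheaves $\PP$, $(\pi_0\mathcal A)^\times$, and $\pi_{i-1}\mathcal A$ for $i\geq2$. Like $\mathcal A$, it is the limit of its Postnikov tower. As $Y$ is finite over the affine or projective $j$-line, $H^s(Y;\pi_i\mathcal A)=0$ for $s\geq2$. Moreover, $H^s(Y;(\pi_0\mathcal A)^\times)=H^s(Y;\G_m)$ for $s\geq1$, since the kernel above has finite support and a coherent filtration. We obtain an exact sequence
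\[0\to\Pic(Y)\to\Pic(R)\to H^0(Y;\PP)\xrightarrow{\partial}H^2(Y;\G_m).\]

The generic stalk of $\PP$ is generated by $\Sigma$. So any section agrees with some $\Sigma^m$ on a dense open subset, and its image under $\partial$ vanishes at the generic point. As $Y$ is regular and integral, $H^2(Y;\G_m)$ injects into the Brauer group of the function field \cite[Section 1]{Gro}. Thus $\partial=0$.

Finally, $\pi_*$ maps this sequence to the exact sequence $0\to\Pic(Y)\to\Pic^{\alg}(X)\to H^0(Y;\PP^{\alg})$, and it is the identity on $\Pic(Y)$. This gives the fiber product.
\end{proof}

\subsection{The case of $TMF_0(n)$ and $Tmf_0(n)$}
The fibers of $X_0(n)$ over $\Z[\frac1n]$ are geometrically irreducible and there is a rational cusp. Hence $\Pic(X_0(n))\cong\Z\oplus J_0(n)(\Q)$. The third theorem of the introduction now follows from the next one.

\begin{thm}\label{thm:Gamma0}
Let $n\geq2$. For both $\MM_0(n)$ and $\MMb_0(n)$, we have $H^0(Y;\PP)\cong\Lambda_n$.
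\end{thm}
\begin{proof}
Every point has $-1$ as an automorphism, and the cusps have no other nontrivial one. For odd $n$, no point has $Q_8$ among its automorphisms. Indeed, $Q_8$ would act faithfully on the $\ell$-torsion for a prime $\ell\mid n$ and preserve a line, but the $2$-subgroups of a Borel subgroup of $SL_2(\F_\ell)$ are cyclic. So the Galois actions on all stalks are trivial.

The geometric points of characteristic zero with group $C_4$ correspond to the ideals $\mathfrak a\subset\Z[i]$ with quotient $\Z/n$. For $n>2$ they come in conjugate pairs defined over $\Q(i)$. They thus give $e_2$ horizontal divisors. If $n$ is odd, each of these has exactly one point in characteristic $2$, because $2$ ramifies in $\Q(i)$. By Lemma \ref{lem:alg}, this is a bijection onto the closed points in characteristic $2$ with group $C_4$. In the same way there are $e_3$ divisors with group $C_6$. If $3\nmid n$, they correspond bijectively to the closed points of type (c). At a tame point on one of these divisors, the stalk is the same as at the generic point of the divisor.

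The $3$-primary part of a section is now a free choice of an element for each $C_6$-divisor. This element lies in $\Z/9$ if $3\nmid n$ and in $\Z/3$ otherwise.

For even $n$, the $2$-primary part consists of a generic value in $\Z/4$ and a lift to $\Z/8$ for each $C_4$-divisor. This gives the first two lines of \eqref{eq:Lambda}.

For odd $n$, it is determined by its values at the $s$ supersingular points in characteristic $2$. The only constraint is that they agree in the stalk $\Z/8$ at the generic point of the irreducible fiber. We obtain the fiber product over $\Z/8$ of $e_2$ copies of $\Z/32\oplus\Z/2$ and $s-e_2$ copies of $\Z/16$. The projection to a largest factor splits, using the identity or restriction from $C_4$ to $C_2$ in the other factors. The kernels of the maps to $\Z/8$ are $\Z/4\oplus\Z/2$ and $\Z/2$, respectively. This gives the last two lines of \eqref{eq:Lambda}.
\end{proof}

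Suppose that $X_0(n)$ has genus zero. Then $\Pic(Y_0(n))=0$, so $\Pic(TMF_0(n))\cong\Lambda_n$. The degree of line bundles extends to a homomorphism $\Pic(Tmf_0(n))\to\Q$ with $\deg\Sigma=-\psi/24$, where $\psi$ is the index of $\Gamma_0(n)$. It is injective on $\Pic(X_0(n))=\Z$, so
\[\Pic(Tmf_0(n))\cong\Z\oplus\ker(\deg\colon\Lambda_n\to\Q/\Z).\]
For $n=3,5,7,13$, the tuple $(\psi,e_2,e_3,s)$ is $(4,0,1,1)$, $(6,1,0,1)$, $(8,0,1,1)$ and $(14,1,1,2)$. In these cases the summands $\Z/2$ of $\Lambda_n$ can be chosen of integral degree, and we get the table in the introduction.

\subsection{Two further applications}
The first one supplies the groups left open in \cite{AMS}.

\begin{cor}
Let $m$ be odd and let $g$ be the number of primes above $2$ in $\Q(\zeta_m)$. Then
\[\Pic(TMF_{(2)}[\zeta_m])\cong\Z/192\oplus(\Z/8)^{g-1}.\]
\end{cor}
\begin{proof}
Let $n$ be an odd multiple of $3m$ and let $\Gamma$ consist of the matrices of determinant $1$ modulo $m$. Then $Y$ is the $j$-line over $\Z[\frac1n,\zeta_m]$. A section of $\PP$ consists of $g$ elements of $\Z/192$ that agree in $\Z/8$ along $j=1728$ and in $\Z/12$ along $j=0$. In the colimit over $n$, the group $\Pic(Y)$ vanishes, as $\Z_{(2)}[\zeta_m]$ is semilocal.
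\end{proof}

Hill and Meier \cite[Question 6.11]{HM} consider strongly even $C_2$-ring spectra whose underlying homotopy ring is a regular domain. They ask whether every invertible module has the form $S^V\wedge L$, with $V\in RO(C_2)$ and $L$ strongly even.

\begin{cor}
This fails for $TMF_1(13)$.
\end{cor}
\begin{proof}
The $C_2$-spectrum $TMF_1(13)$ is strongly even \cite[Section 6]{Mei}, and its underlying homotopy ring is a regular domain. Its equivariant Picard group is that of $X=\MM_1(13)/C_2$.

A strongly even invertible module is locally trivial on $Y$, because local generators of the underlying $\pi_0$ lift to $\pi_0^{C_2}$. This applies to $S^{1+\sigma}$. So every $S^V\wedge L$ has the same image in $H^0(Y;\PP)$ as an integer suspension. In particular, it takes the same value in $\Z/16$ at all supersingular points in characteristic $2$.

There are at least two such closed points, since $X_0(13)$ has two. The section with value $8$ at one of them and value $0$ everywhere else is realized by an invertible module, by Theorem \ref{thm:global}.
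\end{proof}

\section{Anderson duals}\label{sec:Anderson}
Meier \cite{Mei} used dualizing sheaves to decide which $Tmf_1(n)$ are Anderson self-dual. Knowing the Picard group allows us to do the same for $Tmf_0(n)$. We use the equivalence $I_\Z Tmf\simeq\Sigma^{21}Tmf$, due to Stojanoska \cite{Sto} away from $2$; see \cite[Theorem 5.1]{Mei} for the integral statement.

\begin{thm}
Let $L\in\Pic(Tmf_0(n))$ be the image of the line bundle $\OO(\sum_c(w_c-1)c)$ on $X_0(n)$, where $c$ runs over the cusps and $w_c$ is the width. Then
\[I_{\Z[\frac1n]}Tmf_0(n)\simeq\Sigma^{21}L.\]
As a module, this is a suspension of $Tmf_0(n)$ if and only if
\[n\in\{1,2,4,6,8,9,14,20,24,32,36\}.\]
\end{thm}
\begin{proof}
By adjunction, the Anderson dual is the $21$-fold suspension of the $Tmf[\frac1n]$-linear dual of $Tmf_0(n)$. The map $\MMb_0(n)\to\MMb_{ell}[\frac1n]$ is finite flat and tamely ramified along the cusps. So this linear dual is invertible, and its $\pi_0$-sheaf is the relative dualizing sheaf $\OO(\sum(w_c-1)c)$. Away from the cusps the map is \'etale, and the trace trivializes the dual. The stalk of $\PP$ at a cusp injects into the stalk at the generic point of its fiber. Hence the dual vanishes in $H^0(Y;\PP)$, and it equals $L$ by Theorem \ref{thm:global}.

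Let $n\geq2$, let $h$ be the number of cusps, and put $l=12h/\psi$, so that $0<l<12$. The divisor of $\Delta$ shows $\pi_0L\cong\omega^{12}(-\mathrm{cusps})$. For degree reasons, the only suspension that $L$ can equal is $\Sigma^{2l-24}$. By Theorem \ref{thm:global}, it does so if and only if $l$ is an integer and
\begin{enumerate}
\item $\Sigma^{2l-24}$ vanishes in $\Lambda_n$, and
\item $\omega^l\cong\OO(\mathrm{cusps})$.
\end{enumerate}
The order of $\Sigma$ in $\Lambda_n$ is divisible by $4$, and by $16$ if $n$ is odd. So (1) forces $l$ to be even, and $l=4$ if $n$ is odd.

The function $h/\psi$ is multiplicative in $n$. On prime powers it is less than $\frac16$, except for these values:
\[
\begin{array}{c|cccccc}
n&2&3,4&5,8,9&7,16&25&11,27,32\\ \hline
h/\psi&2/3&1/2&1/3&1/4&1/5&1/6
\end{array}
\]
This leaves the listed levels and $n=5$. For $n=5$, the order of $\Sigma$ is $32$ and (1) fails. For the others (1) holds, since $\Lambda_2=\Z/8$, $\Lambda_9=\Z/16$, and $\Lambda_n=\Z/4$ in the remaining cases.

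Given (1), the bundle $\omega^l(-\mathrm{cusps})$ comes from a line bundle of degree zero on $X_0(n)$. For $n=2,4,6,8,9$ the genus is zero, so (2) holds. In the other cases $l=2$, there are no elliptic points, and the genus is one. By the Kodaira--Spencer isomorphism, the bundle is then the canonical bundle of $X_0(n)$, which is trivial.
\end{proof}

\end{document}
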